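\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cdel}{c_{del}}
\newcommand{\cmat}{c_{match}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}

\title{Edit Distance between Trees in Limited Space:\\ A Tight Time--Space Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance between two strings of length $n$ can be computed in $O(n)$ space. For ordered trees, the running time has been improved many times, but the known polynomial-time algorithms all store $\Omega(n^2)$ values in the worst case. We determine how much of this memory dynamic programming can save. For $\log^2 n\le r\le n/\log^2 n$, we compute the edit distance between rooted or unrooted trees in $n^2/r$ space and $n^3r^{O(\log r)}$ time. We prove unconditionally that every algorithm built from minima and sums of costs needs $n^3r^{\Omega(\log r)}$ time in this space. Thus, for such algorithms, polynomial time is compatible with $n^2/2^{\Theta(\sqrt{\log n})}$ space and no less. For arbitrary algorithms we prove conditional bounds. Polynomial time and $O(n^{2-\eps})$ space would give polynomial time and $N^{1-\Omega(\eps)}$ space for reachability in directed graphs with $N$ edges, a long-standing open problem. Achieving it only for unit costs would already give a simulation of nondeterministic space $s$ in time $2^{O(s)}$ and space $2^{(1-\Omega(\eps))s}$.
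\end{abstract}

\section{Introduction}

The textbook algorithm for the edit distance between two strings~\cite{WF} fills a table with $n^2$ entries, but there is no need to store it. Two rows suffice to find the distance, and Hirschberg~\cite{Hir} showed that linear space suffices even to recover the edits. For hierarchical data, such as RNA secondary structures, XML documents or skeletons of shapes, the corresponding measure is the edit distance between ordered trees, introduced by Tai~\cite{Tai}. We use the version with labels on edges~\cite{Klein,DG}. Contracting or uncontracting an edge costs $\cdel$ of its label, relabeling it costs $\cmat$ of the two labels, and every edge takes part in at most one operation. The costs are \emph{unit} if every operation that changes the tree costs $1$.

The time needed to compute this distance has been studied extensively. Tai's $O(n^6)$ bound was improved to $O(n^4)$ by Zhang and Shasha~\cite{ZS}, to $O(n^3\log n)$ by Klein~\cite{Klein}, and to $O(n^3)$ by Demaine et al.~\cite{DMRW}, who also proved this optimal for decomposition algorithms. Dudek and Gawrychowski~\cite{DG} obtained $O(n^3)$ time and $O(n^2)$ space for unrooted trees. Mao~\cite{Mao} broke the cubic barrier for unit costs. For general costs, the rooted problem is equivalent to APSP by the reductions of Bringmann et al.~\cite{BGMW} and Nogler et al.~\cite{NPSVXY}, so the recent APSP algorithm of Alman and Vassilevska Williams~\cite{AVW} makes it truly subcubic. Faster algorithms exist when the distance is small~\cite{KS} or an approximation suffices~\cite{HKNS}.

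The space bound, in contrast, has not moved since the work of Zhang and Shasha, although memory is a limiting resource in practice~\cite{PA}. Savings are known for trees with few leaves~\cite{Chen} and for restricted variants of the distance~\cite{WZ}. For the general problem, we are aware of no polynomial-time algorithm that stores $o(n^2)$ values, and of no evidence against one that stores only $O(n)$. Do trees admit a linear-space algorithm, as strings do?

\subparagraph*{Our contribution.}
We answer this question for dynamic programming and give a conditional answer in general. We model dynamic programming by \emph{$(\min,+)$ programs}: arbitrary sequences of minima and sums that may depend on the shapes of the trees, but not on the costs. The algorithms of~\cite{ZS,Klein,DMRW,DG} are such programs, and so is the linear-space algorithm for strings. Our main result is that, for $\log^2n\le r\le n/\log^2n$, the optimal time of a $(\min,+)$ program with $n^2/r$ registers is
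\[
n^3\cdot r^{\Theta(\log r)},
\]
for both rooted and unrooted trees. The upper bound (Theorem~\ref{th:upper}) is an ordinary deterministic algorithm. It saves a superpolylogarithmic factor of space in $n^{3+o(1)}$ time, and a factor $2^{\Omega(\sqrt{\log n})}$ in polynomial time. The lower bound (Theorem~\ref{th:lower}) needs no hypothesis. In particular, dynamic programming in $O(n^{2-\eps})$ space takes $n^{\Omega(\log n)}$ time, regardless of the recurrence and of what is recomputed.

Algorithms based on fast matrix multiplication are not $(\min,+)$ programs, and an unconditional bound of this kind for all algorithms would separate $\mathsf{L}$ from $\mathsf{P}$. We therefore also give reductions (Theorem~\ref{th:cond}). Any algorithm running in polynomial time and $O(n^{2-\eps})$ space would solve reachability in directed graphs with $N$ edges in polynomial time and $N^{1-\Omega(\eps)}$ space. The best known bound is $N/2^{\Theta(\sqrt{\log N})}$, due to Barnes et al.~\cite{BBRS}, and Yamakami's linear space hypothesis~\cite{Yam} asserts that no polynomial saving is possible. For unit costs we obtain the analogous consequence for intersecting two automata, and hence for all space-bounded nondeterministic computation.

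The algorithm combines a recursion in the style of Savitch~\cite{Sav} and Barnes et al.\ with Brent's balancing of expressions~\cite{Brent}. Its base case processes a path of the first tree without ever holding a table of all fragments of the second, using the divide and conquer known from online multiplication~\cite{FS}.

All lower bounds come from one construction: two trees with $O(mq^2)$ edges can encode any outerplanar system of $q$ binary constraints over $m$ values. Such a system can carry a \emph{pair} of values, that is, about $n^2$ states, through many rounds. The idea of letting the alignments on the two sides of a path select a pair of its edges comes from the triangle gadget of Bringmann et al.~\cite{BGMW}; unit-cost gadgets for the dynamic problem appear in~\cite{HNS}. The unconditional bound starts from the exchange argument of Jerrum and Snir~\cite{JS} and adds a binary search over the time of the computation. It is related in spirit to the formula bound of Shamir and Snir~\cite{SS} and to the tradeoffs for reachability in restricted models~\cite{Tompa,EPA}. For conditional space lower bounds on dynamic programming in another setting, see~\cite{PW}.

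\subparagraph*{Roadmap.}
Section~\ref{se:prelim} fixes the model and writes the dynamic program in terms of matrices. Section~\ref{se:alg} presents the algorithm, first for a single path and then for arbitrary trees. Section~\ref{se:enc} encodes constraints with trees. Sections~\ref{se:dp} and~\ref{se:any} derive the lower bounds for dynamic programming and for arbitrary algorithms.

\section{Preliminaries}\label{se:prelim}

The input consists of two ordered trees $T_1,T_2$ with at most $n$ edges each, and non-negative costs. Logarithms are binary, and $[m]=\{1,\dots,m\}$.

\subparagraph*{Naming convention.}
We identify a rooted tree with its Euler tour, written as a balanced string with one pair of parentheses per edge, and call any such string a \emph{forest}. Node-labeled forests fit this convention as well. We write $|X|$ for the number of edges of $X$, $XY$ for concatenation, and $e(X)$ for $X$ enclosed in the edge $e$. A \emph{leaf} is an edge that encloses nothing.

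A \emph{mapping} matches some edges of one forest with distinct edges of another, so that the induced pairing of parentheses preserves their order. It pays $\cmat$ for every matched pair and $\cdel$ for every unmatched edge of either forest. The rooted distance $\delta(\cdot,\cdot)$ is the minimum cost of a mapping~\cite{Tai}. A \emph{rooting} of an unrooted tree is a choice of the starting point of its cyclic tour. The unrooted distance is the minimum of $\delta$ over all rootings. Equivalently, mappings need only preserve the cyclic order, so the rooting of $T_1$ can be fixed arbitrarily~\cite{Klein}.

\subparagraph*{Model.}
The trees and the costs are read-only, and only working memory is counted. In Section~\ref{se:alg} a word holds an index or a sum of costs. In Section~\ref{se:any} we count bits.

Fix the shapes of $T_1$ and $T_2$, and regard all values $\cdel(e)$ and $\cmat(e,f)$ as separate inputs. A \emph{$(\min,+)$ program} is a sequence of instructions. Each writes to a register an input, a constant from $\mathbb R\cup\{\infty\}$, the minimum of two registers, or the sum of two registers. The last instruction must produce the distance for all non-negative inputs. An input may be read any number of times.

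\subparagraph*{Dynamic programming.}
Let $W$ be the tour of $T_2$ in the rooted case, and two copies of the tour in the unrooted case. Number its symbols $1,\dots,|W|$ and the \emph{gaps} around them $0,\dots,|W|$. An \emph{arc} $(i,j)$ consists of two consecutive occurrences $i<j$ of the same edge, so there are $O(n)$ arcs. The \emph{price} of an opening parenthesis is $\cdel$ of its edge, and the price of a closing one is $0$.

For a forest $X$ inside $T_1$, we define a matrix $D_X$ indexed by gaps. For $a\le b$, choose some edges of $X$ and send their parentheses, in order, to distinct symbols among $a+1,\dots,b$, so that every chosen edge goes to an arc. Pay $\cmat$ for the chosen edges, $\cdel$ for the other edges of $X$, and the prices of the unused symbols. Let $D_X(a,b)$ be the minimum payment, and let $D_X(a,b)=\infty$ for $a>b$. The rooted distance is $D_{T_1}(0,|W|)$. The unrooted distance is $\min_aD_{T_1}(a,a+|W|/2)$, because these windows are exactly the rootings of $T_2$, and each contains one opening parenthesis and one arc per edge.

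Products of matrices and vectors are min-plus products, $\oplus$ is the entrywise minimum, and $c+Z$ adds $c$ to all entries of $Z$. For an edge $e$ of $T_1$, let $\kappa_e(Z)$ be the matrix with entry $\cmat(e,f)+Z(i,j-1)$ at position $(i-1,j)$ for every arc $(i,j)$, where $f$ is the edge of the arc, and with $\infty$ elsewhere. If $e$ encloses the forest $X$, put $J_e=\kappa_e(D_X)$. This matrix takes only $O(n)$ space. We have
\begin{equation}\label{eq:dp}
D_{XY}=D_XD_Y,\qquad D_{e(X)}=(\cdel(e)+D_X)\oplus D_\emptyset J_eD_\emptyset .
\end{equation}
The first identity chooses a gap between the images of $X$ and $Y$. The second either leaves $e$ unmatched or chooses its arc. In particular, $D_\emptyset D_X=D_XD_\emptyset=D_X$.

The next lemma is essentially the inner loop of Zhang and Shasha~\cite{ZS}.

\begin{lemma}\label{le:vec}
Given $J_e$ for all edges $e$ of $X$, we can multiply $D_X$ by a row or column vector in $O(n(|X|+1))$ time and space.
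\end{lemma}
\begin{proof}
Consider the acyclic graph on pairs $(x,a)$, where $x$ is a gap of $X$ and $a$ is a gap of $W$. One may advance $a$ by one, paying the price of the symbol. One may advance $x$ by one, paying $\cdel(e)$ if the parenthesis opens $e$. Finally, one may jump over an edge $e$ with its contents and over an arc $(i,j)$ simultaneously, paying $J_e(i-1,j)$. The jumps correspond to the outermost chosen edges, so $D_X(a,b)$ is the distance from $(0,a)$ to $(2|X|,b)$. The graph has size $O(n(|X|+1))$, and one pass in topological or reverse topological order computes the product.
\end{proof}

\section{Algorithm in Limited Space}\label{se:alg}

Let $2\le r\le n$ and $m=\lceil n/r\rceil$. Partition the gaps into $O(r)$ \emph{blocks} of size at most $m$. \emph{Strip} $B$ of a matrix is obtained by replacing all columns outside the block $B$ with $\infty$. A strip takes $O(nm)$ space, and a matrix is the $\oplus$ of its strips.

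A \emph{context} is a forest with one hole $\square$. It has the form
\[
C=L_0\,e_1\bigl(L_1\,e_2(\cdots e_p(L_p\,\square\,R_p)\cdots)\,R_1\bigr)\,R_0 .
\]
Let $A_t=\cdel(e_t)+D_{L_t}$ and $B_t=D_{R_t}$, with $\cdel(e_0)=0$. For a matrix $Z$, put $U_{p+1}=K_{p+1}=Z$, and for $t=p,\dots,1$ define
\[
K_t=\kappa_{e_t}(D_{L_t}U_{t+1}B_t),\qquad U_t=A_tU_{t+1}B_t\oplus K_t .
\]
Finally, let $C[Z]=A_0U_1B_0$. The map $Z\mapsto C[Z]$ distributes over $\oplus$. By~\eqref{eq:dp}, plugging one context into another composes their maps. Also by~\eqref{eq:dp}, if $Z=D_X$ and $X$ is the forest that fills the hole, then $K_t=J_{e_t}$ and $C[Z]$ is the matrix of the filled context.

\subsection{Single Path}

We cannot afford to store any $U_t$, but each $K_t$ with $t\le p$ has only $O(n)$ finite entries. We therefore compute the matrices $K_t$ directly from one another. Below, $Z$ is either a strip or $D_\emptyset$. We write $\tau$ for the time to multiply $Z$ by a vector, which is $O(nm)$ or $O(n)$, respectively.

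\begin{lemma}\label{le:path}
Given $J_e$ for all edges $e$ of the forests $L_t$ and $R_t$, we can compute $K_1,\dots,K_p$ in $O(n(n|C|+\tau)\log n)$ time. Afterwards, any column of $C[Z]$ can be computed in $O(n(|C|+1)+\tau)$ time. The space is $O(n(|C|+1))$ in addition to $Z$.
\end{lemma}
\begin{proof}
Let $K_0$ be the all-$\infty$ matrix, and define
\[
H_{\mu,\hi}=\bigoplus_{u=\mu}^{\hi}A_\mu\cdots A_{u-1}\,K_u\,B_{u-1}\cdots B_\mu .
\]
Unrolling the recurrence gives $U_t=H_{t,p+1}$ and $C[Z]=H_{0,p+1}$. Hence
\begin{equation}\label{eq:contrib}
K_t=\bigoplus_{u=t+1}^{p+1}\kappa_{e_t}\bigl(D_{L_t}A_{t+1}\cdots A_{u-1}\,K_u\,B_{u-1}\cdots B_t\bigr).
\end{equation}

Suppose $K_\mu,\dots,K_\hi$ are known, and let $\mathbf 1_b$ be the vector with $0$ at $b$ and $\infty$ elsewhere. To obtain column $b$ of $H_{\mu,\hi}$, store the vectors $\rho_\mu=\mathbf 1_b$ and $\rho_{u+1}=B_u\rho_u$ for $\mu\le u<\hi$. Then set $y:=K_\hi\rho_\hi$, and set $y:=A_uy\oplus K_u\rho_u$ for $u=\hi-1,\dots,\mu$. By Lemma~\ref{le:vec}, index $u\le p$ costs $O(n(1+|L_u|+|R_u|))$ time, and index $p+1$ costs $\tau$. This proves the claim about columns.

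\begin{algorithm}[t]
\begin{algorithmic}[1]
\Function{Solve}{$\lo,\hi$}
\If{$\lo=\hi$} \Return \EndIf
\State $\mu:=\lceil(\lo+\hi)/2\rceil$
\State \Call{Solve}{$\mu,\hi$}
\For{every gap $b$}
  \State $y:=$ column $b$ of $H_{\mu,\hi}$;\quad $z:=\mathbf 1_b^{\mathsf T}$
  \For{$t=\mu-1,\dots,\lo$}
    \State $y:=D_{L_t}y$;\quad $z:=zB_t$
    \State $K_t:=K_t\oplus\kappa_{e_t}(yz)$ \Comment{reads only $O(n)$ entries of $yz$}
    \State $y:=\cdel(e_t)+y$
  \EndFor
\EndFor
\State \Call{Solve}{$\lo,\mu-1$}
\EndFunction
\end{algorithmic}
\caption{Computes the matrices $K_t$ along one path.}\label{alg:solve}
\end{algorithm}

Now initialize $K_1,\dots,K_p$ with $\infty$ and call $\textsc{Solve}(1,p+1)$ from Algorithm~\ref{alg:solve}. The invariant is that, on entry, every $K_t$ with $\lo\le t\le\min(\hi,p)$ contains all terms of~\eqref{eq:contrib} with $u>\hi$, and on return it is complete. After the first recursive call, $K_\mu,\dots,K_\hi$ are complete. The matrix $H_{\mu,\hi}$ is the $\oplus$ over $b$ of its column $b$ multiplied by $\mathbf 1_b^{\mathsf T}$. Thus the loop adds to each $K_t$ with $\lo\le t<\mu$ exactly the terms with $\mu\le u\le\hi$, as the second call requires.

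The intervals on one level of the recursion are disjoint, so the level takes $O(n|C|+\tau)$ time per gap. There are $O(\log n)$ levels. We store $O(p+1)$ vectors, the matrices $K_t$, and the workspace of Lemma~\ref{le:vec}.
\end{proof}

\subsection{Small Context}

\begin{lemma}\label{le:small}
If $|C|\le m$, then any strip of $C[Z]$ can be computed in $O(n^2m\log^2n)$ time and $O(nm)$ space.
\end{lemma}
\begin{proof}
Decompose the forests $L_t$ and $R_t$ into heavy paths: every edge continues into its child edge with the largest subtree. Process the paths bottom-up. For each, take the subtree of its top edge, place a hole inside its last edge, and apply Lemma~\ref{le:path} with $D_\emptyset$ in the hole. This yields $J_e$ for all edges of the path. The sizes of these subtrees sum to $O(m\log n)$, and all matrices $J_e$ together take $O(nm)$ space. Finally, apply Lemma~\ref{le:path} to $C$ and $Z$, and compute the at most $m$ requested columns.
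\end{proof}

\subsection{Arbitrary Tree}

Write $T_1$ as an expression with $O(n)$ nodes, whose leaves are $\emptyset$, whose unary nodes are $e(\cdot)$, and whose binary nodes are concatenations. We consider contexts obtained from a subexpression by replacing one of its own subexpressions with a hole. The \emph{size} of such a context is its number of nodes, not counting the hole. For a subexpression $Y$, let $C_Y$ be the context with the hole at the leaf reached by always moving to the larger child. Then $D_Y=C_Y[D_\emptyset]$.

The procedure $\textsc{Eval}(C,Z,B)$ returns strip $B$ of $C[Z]$. If the size $s$ of $C$ is at most $m$, it uses Lemma~\ref{le:small}. Otherwise, let $v$ be the lowest node on the path from the root to the hole whose subexpression has size more than $s/2$. Let $C'$ be the context above $v$, and let $C''$ be the context below $v$ on the side of the hole. Both have size at most $s/2$. For every pair of blocks $B',B''$ we do the following.
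\begin{enumerate}
\item Compute $Z'':=\textsc{Eval}(C'',Z,B'')$.
\item Apply $v$ to $Z''$, and let $Z'$ be strip $B'$ of the result. If $v$ is unary, use Lemma~\ref{le:small}. If $v$ is binary and its other child is $Y$, the result is $Z''D_Y$ or $D_YZ''$. Obtain the strips of $D_Y$ one at a time from $\textsc{Eval}(C_Y,D_\emptyset,\cdot)$, and accumulate the naive products.
\item Accumulate $\textsc{Eval}(C',Z',B)$ into the output with $\oplus$.
\end{enumerate}
The output is correct because all three steps distribute over $\oplus$. We call $\textsc{Eval}(C_{T_1},D_\emptyset,B)$ for each block $B$ and read off the entries that determine the distance.

\subsection{Final Analysis}

The context $C_Y$ in step 2 is smaller than $C$, but possibly not by much. However, if $C$ is itself of the form $C_X$, then $v$ leads to the hole through its larger child, and $C_Y$ has size at most $s/2$. Hence the size halves at least once in every two levels, and the recursion has depth $O(\log r)$. A call makes $O(r^3)$ recursive calls and holds $O(1)$ strips. There are $r^{O(\log r)}$ calls and products of strips in total, each taking $O(n^3\log^2n)$ time. Costs are only ever added or minimized, and the order of these operations depends only on the shapes.

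\begin{theorem}\label{th:upper}
For $2\le r\le n$, the edit distance between rooted or unrooted trees can be computed in $n^3r^{O(\log r)}\log^2n$ time and $O((n^2/r)\log r)$ space, by an algorithm that is a $(\min,+)$ program.
\end{theorem}

\section{Encoding Constraints with Trees}\label{se:enc}

A \emph{system} consists of linearly ordered variables with domain $[m]$ and $q$ constraints, each on a different pair of variables. Every variable occurs in some constraint. No two constraints cross, that is, there are no constraints $\{X,Y\}$ and $\{X',Y'\}$ with $X<X'<Y<Y'$. Each constraint $e$ has a table $w_e\colon[m]^2\to[0,1]$. Let $\opt$ be the minimum, over all assignments, of the sum of the $q$ selected entries.

\begin{lemma}\label{le:enc}
Given $m$ and the constraint graph, we can construct in logarithmic space a number $c_0$ and forests $F,G$ with $O(mq^2)$ edges, with the following property. For every constraint $e$ and $x,y\in[m]$, there are special edges $f_{e,x}$ in $F$ and $g_{e,y}$ in $G$. If $\cmat(f_{e,x},g_{e,y})=w_e(x,y)$ and all other costs are unit, then $\delta(F,G)=c_0+\opt$.
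\end{lemma}

Call $e$ an \emph{equality constraint} if, for some functions $\alpha_e,\beta_e$, the entry $w_e(x,y)$ is $0$ when $\alpha_e(x)=\beta_e(y)$ and $1$ otherwise. If all constraints are of this kind, we label $f_{e,x}$ with $(e,\alpha_e(x))$ and $g_{e,y}$ with $(e,\beta_e(y))$. Then all costs are unit.

\subsection{Construction}

Let $K=10q$, $Q=Km$ and $H=2qm+1$. A variable $X$ occurring in $d$ constraints gets four private labels $\mathtt a,\mathtt b,\mathtt c,\mathtt p$. With $A_X=2Q(d+1)$, its \emph{segments} in $F$ and $G$ are the following strings of leaves:
\[
\mathtt b^{Q/2}\,\mathtt a^{A_X}\,\mathtt c^{Q/2}
\qquad\text{and}\qquad
\mathtt p^{Q/2}\,(\mathtt{aab})^{Q/2}\,\mathtt a^{A_X-Q}\,(\mathtt{caa})^{Q/2}\,\mathtt p^{Q/2}.
\]
\emph{Position} $i$ of a segment is the point just after its $i$-th $\mathtt a$. The value $x$ will be represented by matching the $i$-th $\mathtt a$ of $F$ with the $(i+Kx)$-th $\mathtt a$ of $G$, for all $i$. In both forests we concatenate the segments in the order of the variables. Between consecutive segments we put a \emph{separator} of $H$ leaves with a private label.

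List the constraints of $X$ as follows: first those with earlier variables, nearest first, and then those with later variables, farthest first. The $k$-th constraint gets the \emph{base} $2Qk$ in $X$. Consider a constraint $e$ on $X<Y$, with bases $P$ in $X$ and $P'$ in $Y$. We insert the parentheses of its special edges at these positions:
\begin{center}
\begin{tabular}{c|c|c}
 & opens in the segment of $X$ at & closes in the segment of $Y$ at\\\hline
$f_{e,x}$ & $P+Q-Kx$ & $P'$\\
$g_{e,y}$ & $P+Q$ & $P'+Ky$
\end{tabular}
\end{center}
Parentheses at the same position are ordered so that larger indices are outermost. Constraints do not cross, so both strings are balanced with the intended pairs. The segments and the separators have $O(mq^2)$ edges in total. All positions are given by simple arithmetic and can be computed in logarithmic space.

If $f_{e,x}$ is matched with $g_{e,y}$, then the position in $G$ minus the position in $F$ is $Kx$ at their opening parentheses and $Ky$ at their closing ones. We call these differences \emph{offsets}.

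\subsection{Analysis}

The \emph{gain} of a matched pair is $2-\cmat$, so the cost of a mapping is $|F|+|G|$ minus its total gain. A matched leaf of $F$ gains $1$, or $2$ if its partner has the same label. In the latter case we call both leaves \emph{exact}. Let
\[
\Lambda=(\text{number of leaves of }F)+H\cdot(\text{number of separators})+\sum_X(A_X+Q/2).
\]
We show that the maximum gain is $\Lambda+2q-\opt$. This proves Lemma~\ref{le:enc} with $c_0=|F|+|G|-\Lambda-2q$.

\subparagraph*{From an assignment to a mapping.}
Match the separators. For a variable with value $x$, match all $\mathtt a$'s of $F$ with offset $Kx$. In $G$, this leaves $Kx/2$ copies of $\mathtt b$ before the first matched $\mathtt a$, and $(Q-Kx)/2$ copies of $\mathtt c$ after the last one. Match these exactly, and match the remaining $\mathtt b$'s and $\mathtt c$'s of $F$ with the $\mathtt p$'s. All leaves of $F$ are now matched, and they gain $\Lambda$. For a constraint $e$ whose variables have values $x$ and $y$, the pair $f_{e,x},g_{e,y}$ has the right offsets at both ends, so we can add it. An optimal assignment thus yields gain $\Lambda+2q-\opt\ge\Lambda$.

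\subparagraph*{From a mapping to an assignment.}
Take an optimal mapping and a variable $X$. Let $t_X$ be the number of its $\mathtt a$'s in $F$ that are not exact. Let $u_X$ be the number of its $\mathtt a$'s in $G$ that are not exact but lie between two exact $\mathtt a$'s. We claim that
\begin{equation}\label{eq:exact}
(\text{number of exact leaves of $X$ in $F$})\le A_X+Q/2-(t_X+u_X)/2 .
\end{equation}
If no $\mathtt a$ is exact, then the left side is at most $Q$ and the right side is $(A_X+Q)/2\ge Q$. Otherwise, $G$ has $Q+t_X$ non-exact $\mathtt a$'s, of which $Q+t_X-u_X$ precede the first exact $\mathtt a$ or follow the last one. Exact $\mathtt b$'s and $\mathtt c$'s can occur only in these two outer parts, which contain at most one of them per two $\mathtt a$'s. Adding the $A_X-t_X$ exact $\mathtt a$'s gives~\eqref{eq:exact}.

Write the gain of the leaves of $F$ as $\Lambda-\ell$, and let $\Gamma$ be the gain of its special edges. By~\eqref{eq:exact},
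\[
\ell\ \ge\ (\text{number of non-exact separator leaves of }F)+\tfrac12\sum_X(t_X+u_X).
\]
Optimality gives $\ell\le\Gamma\le2qm<H$, so every separator has an exact leaf. A matched special edge of $F$ and its partner must therefore enclose the same nonempty set of separators. This set determines the constraint, so $f_{e,x}$ can only be matched with some $g_{e,y}$.

Let $z_e$ be the number of matched pairs of a constraint $e$ on $X<Y$. In $F$, their opening parentheses span at least $(z_e-1)K$ copies of $\mathtt a$. In $G$, they span no leaf at all, so these copies are unmatched. The spans of different constraints are disjoint. Hence
\[
\ell\le\Gamma\le2\sum_ez_e\le2q+\frac2K\sum_Xt_X\le2q+\frac{4\ell}K\le2q+\frac\ell2 .
\]
It follows that $\ell\le4q$, and so $t_X+u_X\le8q<K$ for every $X$. In particular, $z_e\le1$ for every $e$.

Now consider two matched special parentheses of $F$ in the segment of $X$. At least $Q>t_X$ copies of $\mathtt a$ precede both, and at least $Q$ follow both. There are therefore exact $\mathtt a$'s on both sides. The difference of the two offsets is the number of non-exact $\mathtt a$'s between their partners in $G$, minus the number between them in $F$. Its absolute value is at most $\max(t_X,u_X)<K$. Offsets are multiples of $K$, so the two are equal.

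Give every variable its common offset divided by $K$, or any value if it has no matched special parenthesis. A constraint whose variables receive $x$ and $y$ gains either $2-w_e(x,y)$ or nothing. The total gain is thus at most $\Lambda+2q-\opt$, which completes the proof of Lemma~\ref{le:enc}.

\subsection{Unrooted Trees}

Dudek and Gawrychowski~\cite{DG} fix the root with an edge of infinite cost. We need a version with unit costs.

\begin{lemma}\label{le:unrooted}
Prepend $h=|F|+|G|+2$ leaves with a new label $\$$ and unit costs to both forests of Lemma~\ref{le:enc}. The rooted and unrooted distances between the resulting trees both equal $\delta(F,G)$.
\end{lemma}
\begin{proof}
Both are at most $\delta(F,G)\le h-2$. An optimal unrooted mapping therefore matches at least two pairs of $\$$'s with each other. Take one such pair. In each cyclic tour, the two parentheses of its leaf are adjacent, and all other matched parentheses lie outside them. Starting both tours at these leaves gives a rooted mapping between forests of the form $\$^iF\$^{h-i}$ and $\$^jG\$^{h-j}$. Remove all $\$$'s. An edge that was matched with a $\$$ paid $1$ and now pays $1$ for being unmatched. So we obtain a mapping between $F$ and $G$ of no larger cost.
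\end{proof}

\section{Lower Bound for Dynamic Programming}\label{se:dp}

We use the system with variables $X_1,\dots,X_{L+2}$ and the $q=2L+1$ constraints $\{X_t,X_{t+1}\}$ and $\{X_t,X_{t+2}\}$. They do not cross in the order $X_1,X_3,X_5,\dots,X_6,X_4,X_2$. The system is a chain of $L$ \emph{triangles} $\Delta_t=\{X_t,X_{t+1},X_{t+2}\}$, in which consecutive triangles share a constraint.

Take a program with $T$ instructions and $S$ registers for the trees from Lemma~\ref{le:unrooted}. Fix all inputs other than the table entries to their unit costs. The program then computes $c_0+\opt$ for all tables with entries in $[0,1]$. We identify each instruction with its \emph{time} in $[T]$.

\subsection{What a Register Can Hold}

A \emph{derivation} of an instruction is a tree defined as follows. An instruction that loads an input or a constant is a leaf. A minimum has one child, which is a derivation of either operand. A sum has two children, which are derivations of both operands. The \emph{term} of a derivation is the sum of its leaves, that is, a constant plus a multiset of table entries. The value of an instruction is the minimum of its terms.

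\begin{lemma}\label{le:pin}
For every assignment $z$, the output has a derivation $\Pi_z$ whose term is $c_0$ plus the $q$ entries selected by $z$. If an instruction $g$ occurs in $\Pi_z$ and in $\Pi_{z'}$, then the entries below the two occurrences belong to the same set $E_g$ of constraints. Moreover, $z$ and $z'$ agree on every variable that occurs both in a constraint of $E_g$ and in a constraint outside $E_g$.
\end{lemma}
\begin{proof}
Consider the open set of tables in which the entries selected by $z$ lie in $(0,1/(2q))$ and all others lie in $(1/2,1)$. There $z$ is the unique optimum. The output is a minimum of finitely many affine functions, so one of them coincides identically with $c_0$ plus the entries of $z$. Fix a derivation of it as $\Pi_z$.

Every term of the output has constant at least $c_0$, as is seen by setting all entries to $0$. If the constant equals $c_0$, the term contains all $q$ entries of some assignment. To see this, set the entries of the term to $0$ and all others to $1$, which forces $\opt=0$.

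Now exchange the subtrees of $g$ between $\Pi_z$ and $\Pi_{z'}$. We obtain two derivations of the output, whose constants sum to $2c_0$ and which have $2q$ entries in total. Both constants are thus $c_0$, and each term consists of exactly the entries of one assignment. Such a term contains every constraint once and gives every variable a single value. This implies both claims.
\end{proof}

We say that $g$ \emph{pins} the variables described in the lemma to their common values. It \emph{splits} a triangle if $E_g$ contains one or two of its three constraints. In that case $g$ pins at least two variables of the triangle.

The \emph{critical node} of a triangle in $\Pi_z$ is the lowest node that has at least two of the triangle's three entries below it. This node is a sum, and each of its children has exactly one of the entries. Together, its two operands pin all three variables of the triangle.

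\subsection{Binary Search over Time}

Let $\theta<T$. A node of $\Pi_z$ is \emph{live at $\theta$} if its time is at most $\theta$ and the time of its parent is larger. The result of its instruction is in a register after step $\theta$. Hence at most $S$ instructions can be live at $\theta$, over all assignments $z$ together.

Suppose that no node live at $\theta$ splits a given triangle. Every leaf with time at most $\theta$ lies in the subtree of a live node, so there are two cases. The three entries of the triangle may all be read after $\theta$. Then its critical node also comes after $\theta$, and we call the triangle \emph{late}. Otherwise, all three lie in the subtree of one live node. Then so does the critical node, and we call the triangle \emph{early}. Two consecutive triangles share an entry, so one cannot be early while the other is late.

For $g\in[T]$, let $\mathsf{Mid}(g)$ be the set of midpoints visited by a binary search for $g$ in $[T]$. It has at most $D=\lceil\log T\rceil$ elements. Assume $L\ge2^8$, and put $k=\lfloor(\log L-5)/3\rfloor$.

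\begin{lemma}\label{le:search}
For every assignment $z$, there are a triangle $\Delta^*$, with critical instruction $g^*$ in $\Pi_z$, and $k$ further triangles such that all $k+1$ triangles have disjoint variables. Each of the $k$ triangles is split by a node of $\Pi_z$ that is live at some time in $\mathsf{Mid}(g^*)$.
\end{lemma}
\begin{proof}
We maintain a time interval $I$ and a nonempty set $\mathcal J$ of consecutive triangles whose entries and critical nodes all have times in $I$. Initially, $I=[T]$ and $\mathcal J$ contains all triangles. Different entries are read at different times, so $|I|\ge2$ always holds.

In each round, let $\theta$ be the midpoint of $I$, and mark the triangles of $\mathcal J$ that are split by a node live at $\theta$. Say there are $j$ of them. If $j=|\mathcal J|$, stop. Otherwise, the unmarked triangles form at most $j+1$ runs, each entirely early or entirely late. Replace $\mathcal J$ with a longest run, and $I$ with the corresponding half. This divides $|\mathcal J|+1$ by at most $j+1\le2^j$. Since $I$ shrinks, the process stops, and in its last round $|\mathcal J|+1=j+1\le2^j$. Therefore at least $\log(L+1)$ distinct triangles are marked overall.

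Let $\Delta^*$ be any triangle of the final $\mathcal J$. Its critical instruction $g^*$ lies in the final $I$, so all midpoints used belong to $\mathsf{Mid}(g^*)$. Discard the at most five marked triangles that share a variable with $\Delta^*$. At least $k$ of the remaining ones have indices congruent modulo $3$, and these have disjoint variables.
\end{proof}

\subsection{Final Analysis}

Choose $z$ uniformly at random. There are at most $T\cdot L\cdot L^k$ choices for $g^*$, $\Delta^*$ and the $k$ triangles in Lemma~\ref{le:search}. Fix one. The operands of $g^*$ pin the three variables of $\Delta^*$, and $z$ has these values with probability $m^{-3}$. On each of the other $k$ triangles, $z$ must agree with two values pinned by one of at most $DS$ instructions, and these instructions are determined by $g^*$. This has probability at most $DS/m^2$. The $k+1$ events depend on disjoint variables, so they are independent. Since the lemma holds for every $z$, the union bound gives
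\begin{equation}\label{eq:lb}
T\ \ge\ \frac{m^3}{L}\left(\frac{m^2}{LDS}\right)^{k}.
\end{equation}

Let $n$ be large, $\log^2n\le r\le n^2$ and $S\le n^2/r$. Take $L=\lfloor r^{1/20}\rfloor$, and $m=\Theta(n/L^2)$ such that the trees have at most $n$ edges. We may assume $T\le n^3r^{\log r}$, and then $D=O(\log n+\log^2r)=O(\sqrt r)$. It follows that
\[
\frac{m^2}{LDS}=\Omega\Bigl(\frac{r}{L^5\sqrt r}\Bigr)=\Omega(r^{1/4}),\qquad
\frac{m^3}{L}=\Omega\Bigl(\frac{n^3}{L^7}\Bigr),\qquad
k=\frac{\log r}{60}-O(1).
\]
Substituting into~\eqref{eq:lb} proves the following.

\begin{theorem}\label{th:lower}
For all sufficiently large $n$ and $\log^2n\le r\le n^2$, there are two trees with at most $n$ edges for which every $(\min,+)$ program with at most $n^2/r$ registers needs $n^3r^{\Omega(\log r)}$ instructions. This holds for both the rooted and the unrooted distance.
\end{theorem}

Applying Theorem~\ref{th:upper} with $\Theta(r\log r)$ in place of $r$ gives the matching upper bound.

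\begin{corollary}
For $\log^2n\le r\le n/\log^2n$, the optimal worst-case time of a $(\min,+)$ program for tree edit distance with $n^2/r$ registers is $n^3r^{\Theta(\log r)}$.
\end{corollary}

\section{Lower Bound for Arbitrary Algorithms}\label{se:any}

We now use \emph{ladders}. A ladder of length $\ell$ has variables $X_1,\dots,X_\ell,Y_\ell,\dots,Y_1$, in this order. Its constraints are the \emph{rungs} $\{X_i,Y_i\}$ and the \emph{rails} $\{X_i,X_{i+1}\}$ and $\{Y_i,Y_{i+1}\}$, and they do not cross. By Lemmas~\ref{le:enc} and~\ref{le:unrooted}, solving a ladder reduces to the rooted or unrooted distance between trees with $O(m\ell^2)$ edges. We never write these trees or their costs down. Each bit is recomputed in logarithmic space when it is read.

Ladders will describe short walks. The following step of Barnes et al.~\cite{BBRS} shows that these suffice.

\begin{lemma}\label{le:bbrs}
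Let $1\le L\le N$. Reachability in a directed graph with $N$ vertices can be decided in polynomial time and $O((N/L)\log N)$ bits, given an oracle that decides, for $\ell\le L$, whether two given vertices are joined by a walk with $\ell$ edges.
\end{lemma}
\begin{proof}
For each $j\in\{0,\dots,L-1\}$, run a breadth-first search that stores only the levels $j,j+L,j+2L,\dots$. Abort it when it has stored more than $N/L$ vertices. Some $j$ succeeds. Level $j$ is found by queries from the source. A vertex belongs to the next stored level exactly when it is within distance $L$ of the last one, but not within distance $L-1$ of the source or of a stored vertex. At the end, the reachable vertices are those within distance $L-1$ of the source or of a stored vertex.
\end{proof}

\subsection{Unit Costs}\label{se:unit}

Consider two nondeterministic finite automata without empty moves, each with at most $m$ states and $m$ transitions. Deciding whether they accept a common word is a reachability problem in their product, which has at most $m^2$ vertices.

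A walk with $\ell$ edges in the product is described by a ladder. The variables $X_i$ and $Y_i$ range over the transitions of the two automata, repeated if necessary to fill $[m]$. A rail says that one transition ends where the next begins. A rung says that two transitions read the same letter. All of these are equality constraints. To prescribe the endpoints, we modify the first and last rungs, giving every transition with a wrong endpoint a letter that the other automaton does not use.

Suppose that the unit-cost distance can be computed in polynomial time and $O(n^{2-\eps})$ bits. By Lemma~\ref{le:bbrs} with $L=\lceil m^{\eps/5}\rceil$, we can decide intersection in polynomial time and
\[
O\bigl((m^2/L)\log m+(mL^2)^{2-\eps}\bigr)=O(m^{2-\eps/5}\log m)
\]
bits.

This extends to Turing machines by a standard construction (see, e.g.,~\cite{KLV}). Take a nondeterministic machine with an input of length $n'$ and a binary work tape of $s\ge\log n'$ cells. Each of two automata stores one half of the tape, the control state and the head positions. A letter describes one step of the machine, including the scanned symbol, which is checked by the automaton that owns the scanned cell. The machine accepts exactly when the automata accept a common word. Here $m=O(2^{s/2}n's)$, and the transitions can be generated in $O(s)$ space.

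\subsection{General Costs}\label{se:general}

With a table of costs we can encode an arbitrary sparse graph, and not just a product. A rung sees both halves of a vertex name, but each rail carries only one half. We therefore route the edges so that one bit changes at a time, using the classical packing argument for the butterfly~\cite{Lei}.

\begin{lemma}\label{le:route}
For every permutation $\pi$ of $\{0,1\}^d$ there are injections $p_0,\dots,p_h\colon\{0,1\}^d\to\{0,1\}^{d+1}$ with $h=O(d^2)$, $p_0(a)=(a,0)$ and $p_h(a)=(\pi(a),0)$. The strings $p_{i-1}(a)$ and $p_i(a)$ can differ only in one coordinate, which depends only on $i$. Given access to $\pi$, all values are computable in $O(d)$ space.
\end{lemma}
\begin{proof}
View strings as numbers. Sort all $a$ by $\pi(a)\bmod2^j$, breaking ties by $a$, and let $\rho_j(a)$ be the rank of $a$, counted from $0$. Ranks can be computed by counting. We have $\rho_0(a)=a$ and $\rho_d(a)=\pi(a)$, and the order $\rho_j$ is a stable partition of $\rho_{j-1}$ by one bit of $\pi(a)$.

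In phase $j$, write this bit into the extra coordinate. Then replace the bits of $\rho_{j-1}(a)$ with those of $\rho_j(a)$ one at a time, starting from the lowest. Finally, clear the extra coordinate.

Suppose $a\ne a'$ collide after $i$ replacements. Then they are in the same class of the partition, and $|\rho_{j-1}(a)-\rho_{j-1}(a')|<2^i$. Also $\rho_j(a)\equiv\rho_j(a')\pmod{2^i}$, so $|\rho_j(a)-\rho_j(a')|\ge2^i$. This is impossible, because a stable partition does not increase distances within a class.
\end{proof}

Take a directed graph with at most $N$ vertices and edges. Replace every vertex with a directed cycle that has one node per incident edge, so that all in-degrees and out-degrees are at most $2$. Pad the number of vertices to $2^{d-1}=O(N)$. Each vertex has two outgoing and two incoming \emph{slots}, named by the vertex and one more bit. The edges map the used outgoing slots injectively to incoming slots. We extend this map to a permutation $\pi$ by pairing the unused slots in sorted order.

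One step of a walk is simulated by $h+1$ layers of moves on $\{0,1\}^{d+1}$. The first layer sets the slot bit to any value that names a used outgoing slot. The other layers consist of the moves $p_{i-1}(a)\to p_i(a)$. By injectivity, a path through them follows a single $a$, and so ends at the head of the chosen edge. Walks with $\ell$ edges thus correspond to paths through $\ell(h+1)$ layers, each of which can change only one prescribed coordinate.

We encode such a path by a ladder with one rung per layer. Split the coordinates into two halves. Then $X_i$ and $Y_i$ hold the two halves of the string before layer $i$, each with a copy of the new value of the prescribed coordinate. Rung $i$ checks that the copies agree and describe a move of layer $i$. The first and last rungs also check the endpoints. A rail checks that its half is updated correctly, for which the copied bit suffices. We put $1/2$ in the table entries that pass these checks and $1$ in the others, so the walk exists exactly when $\opt=q/2$. Giving every special edge its own label makes the costs a metric.

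The domain has size $O(\sqrt N)$, so for $\ell\le L$ the trees have $n=O(\sqrt NL^2\log^4N)$ edges. If their distance can be computed in polynomial time and $O(n^{2-\eps})$ bits, Lemma~\ref{le:bbrs} with $L=\lceil N^{\eps/10}\rceil$ decides reachability in $N^{1-\eps/10}\log^{O(1)}N$ bits. Together with Section~\ref{se:unit}, this gives our last result.

\begin{theorem}\label{th:cond}
Let $0<\eps\le1$, and suppose that the edit distance between rooted trees, or between unrooted trees, can be computed in polynomial time and $O(n^{2-\eps})$ bits of working memory.
\begin{enumerate}
\item If this holds for unit costs, then we can decide whether two automata of size $m$ accept a common word in polynomial time and $O(m^{2-\eps/5}\log m)$ bits. Moreover, a nondeterministic machine with $s\ge\log n'$ binary work cells can be simulated on inputs of length $n'$ in $2^{O(s)}$ time and $2^{(1-\eps/10)s}(n's)^{O(1)}$ bits.
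\item If this holds when contractions cost $1$ and relabelings cost $1/2$ or $1$ according to a given table, then reachability in directed graphs with $N$ vertices and edges can be decided in polynomial time and $N^{1-\eps/10}\log^{O(1)}N$ bits.
\end{enumerate}
\end{theorem}

\end{document}
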